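\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\code}{\mathcal{C}}
\newcommand{\RS}{\mathrm{RS}}
\newcommand{\GF}{\mathrm{GF}}

\begin{document}
\title{Burst List Decoding and Runs of Zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Roth and Vontobel that Reed--Solomon codes attain the generalized Reiger bound for the list decoding of a burst error. The generalized resultant of the original proof is replaced by a count of the zero entries in a single word.
\end{abstract}

\section{Introduction}

When the errors of a channel are confined to one stretch of the transmitted word, a list decoder can handle longer stretches than a conventional decoder can. Roth and Vontobel~\cite{RV} determined the gain. They proved a lower bound on the redundancy, and they showed that Reed--Solomon codes attain it. The second result is the difficult one, and its proof rests on a formula for a generalized resultant of several polynomials. Here we derive it, for all parameters, by multiplying the received word by the check polynomial of the code and counting the zeros in the product. Each candidate burst accounts for its own run of zeros, and the product has fewer zeros than the code has check symbols.

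We first recall the terminology of~\cite{RV}. The alphabet $F$ is a finite Abelian group of size $q \ge 2$, and positions in a word of $F^n$ are numbered $0, 1, \ldots, n-1$. For integers $a \le b$, we write $[a,b)$ for the set of integers $j$ with $a \le j < b$. A word is a \emph{$\tau$-burst} if its support lies within $\tau$ consecutive positions; this includes the zero word.

A \emph{group code} is a subgroup $\code$ of $F^n$, and its \emph{redundancy} is $r = n - \log_q |\code|$. Linear codes over a field are group codes. We say that $\code$ \emph{detects $\tau$-bursts} if none of its nonzero codewords is a $\tau$-burst.

An \emph{$(\ell,\tau)$-burst list decoder} assigns to each word $\bm{y}$ a list of at most $\ell$ codewords, which must include every codeword $\bm{c}$ for which $\bm{y} - \bm{c}$ is a $\tau$-burst. As $\bm{c}$ ranges over $\code$, the difference $\bm{y} - \bm{c}$ ranges over the coset of $\bm{y}$. So, such a decoder exists exactly when every coset of $\code$ contains at most $\ell$ $\tau$-bursts.

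For $\ell = 1$, the classical bound of Reiger~\cite{Reiger} is $r \ge 2\tau$. Its generalization in~\cite{RV} reads, for linear codes,
\begin{equation}
\label{eq:bound}
r \ge \tau + \left\lceil \frac{\tau}{\ell} \right\rceil ,
\end{equation}
under the conditions listed in Theorem~\ref{thm:Reiger} below. Kolan and Roth~\cite{KR} later showed that interleaved Reed--Solomon codes attain this bound too. Li \emph{et al.}~\cite{Li} gave fast decoders, with lists of size $O(1/\varepsilon)$ for bursts of length $r - \varepsilon n$; their argument does not yield the exact trade-off~(\ref{eq:bound}).

The link between bursts and runs of zeros is old, and we claim no novelty for it. It underlies Gallager's burst decoder for cyclic codes~\cite[\S 6.10]{Gallager} and the decoder of Song \emph{et al.}~\cite{Song}, which uses a circulant parity-check matrix. Matt and Massey~\cite{MM} compute the burst-correcting limit of a cyclic code from its check polynomial. Sac Himelfarb and Schwartz~\cite[Cor.~24]{SS} express the burst-covering radius of a binary cyclic code through runs of zeros in dual codewords. Closest to our setting is the Reed--Solomon decoder of Wu~\cite{Wu}, which locates the shortest burst from the longest sequence of consecutive roots of a polynomial formed from the syndrome (see Remark~\ref{rem:Wu}).

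In those uses of the link, the quantity of interest is the longest run. The step taken here is to add up the lengths of all the runs and compare the sum with the weight of the word. We know of no earlier proof of the Roth--Vontobel theorem along these lines, although we have not been able to check the full texts of \cite{KR} and \cite{Gallager,Song,MM,Wu}.

Section~\ref{sec:Reiger} reviews the lower bound. The new proof consists of Lemma~\ref{lem:runs} in Section~\ref{sec:runs} and the proof of Theorem~\ref{thm:RS} in Section~\ref{sec:RS}, and it depends on nothing else in the paper. The appendix uses the same count to find the exact list size of a Reed--Solomon code.

\section{The Lower Bound for Group Codes}
\label{sec:Reiger}

The next theorem combines Theorems II.2 and II.3 of~\cite{RV}. We include it so that the bound and its attainment can be checked in one place. The proof is a condensed form of the pigeonhole arguments given there.

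\begin{theorem}
\label{thm:Reiger}
Let $\code$ be a group code of length $n$ and redundancy $r$, and let $\ell$ and $\tau$ be positive integers for which the following hold:
\begin{enumerate}
\item Either $(\ell+1)\tau \le n$, or $\ell \mid \tau$ and $2\tau \le n$.
\item $\code$ detects $\tau$-bursts.
\item $\code$ has an $(\ell,\tau)$-burst list decoder.
\end{enumerate}
Then $r \ge (1 + 1/\ell)\tau$. In particular, (\ref{eq:bound}) holds if $\code$ is linear.
\end{theorem}

\begin{IEEEproof}
The group $F^n/\code$ has $q^r$ elements. Assuming that $\ell r < (\ell+1)\tau$, we find $\ell+1$ distinct $\tau$-bursts in one coset, contrary to condition~3.

\emph{Case 1:} $(\ell+1)\tau \le n$. The tuples $(\bm{e}_0, \ldots, \bm{e}_\ell)$ in which each $\bm{e}_i$ is supported on $[i\tau,(i+1)\tau)$ form a group of size $q^{(\ell+1)\tau} > q^{\ell r}$. Hence, the homomorphism
\[
(\bm{e}_0, \ldots, \bm{e}_\ell) \mapsto (\bm{e}_i - \bm{e}_0 + \code)_{i=1}^{\ell}
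\]
into $(F^n/\code)^\ell$ has a nonzero tuple in its kernel. The words of that tuple lie in one coset, which by condition~2 is not $\code$. They are therefore all nonzero and, having disjoint supports, distinct.

\emph{Case 2:} $\tau = \ell m$ and $2\tau \le n$. Now $r < \tau + m$. For each $i \in [0,\ell)$, the words supported on $[im, \tau + (i+1)m)$ outnumber the cosets, so one of them is a nonzero codeword $\bm{u}_i$. Split it as $\bm{u}_i' + \bm{u}_i''$, where $\bm{u}_i'$ is supported on the positions below $\tau$ and $\bm{u}_i''$ on the others, and put
\[
\bm{e}_i = \sum_{0 \le k < i} \bm{u}_k'' - \sum_{i \le k < \ell} \bm{u}_k' , \qquad 0 \le i \le \ell .
\]
Then $\bm{e}_i$ is supported on $[im, im + \tau)$, and for $i < k$ the difference $\bm{e}_k - \bm{e}_i$ is the codeword $\bm{u}_i + \cdots + \bm{u}_{k-1}$. On $[im,(i+1)m)$ this codeword agrees with $\bm{u}_i$, which cannot vanish there, since it is not a $\tau$-burst. So the $\bm{e}_i$ are distinct.
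\end{IEEEproof}

\section{Syndromes of Bursts in Cyclic Codes}
\label{sec:runs}

From now on, $F = \GF(q)$, and a word $(y_0 \, y_1 \, \ldots \, y_{n-1})$ is identified with the polynomial $y(x) = \sum_j y_j x^j$. Multiplication by $x$ modulo $x^n - 1$ is then a cyclic shift. Indexes of entries are taken modulo $n$, and a \emph{run} is a set of cyclically consecutive positions.

Let $x^n - 1 = g(x) h(x)$ with $\deg g = r$, and let $\code$ be the cyclic code formed by the words that are divisible by $g(x)$. Note that $\deg h = n - r$ and $h(0) \ne 0$. By the \emph{syndrome} of a word $y(x)$ we mean the word
\[
s(x) = h(x) y(x) \bmod (x^n - 1) .
\]
It is a multiple of $h(x)$, it depends linearly on $y(x)$, and it is zero exactly when $g(x)$ divides $y(x)$. Thus, the words of a coset of $\code$ all have the same syndrome.

\begin{lemma}
\label{lem:runs}
Let $0 < \tau < r$, and suppose that $s(x)$ is the syndrome of $L \ge 1$ distinct nonzero $\tau$-bursts. Then $s(x) \ne 0$, and $s(x)$ contains $L$ disjoint runs of $r - \tau$ zeros each.
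\end{lemma}

\begin{IEEEproof}
Write any one of the bursts as $x^\lambda b(x)$, where $0 \le \lambda < n$, $b(0) \ne 0$, and $\deg b < \tau$. The product $h(x) b(x)$ has a nonzero constant term and degree less than $n - (r - \tau)$. As a word of length $n$, it therefore starts with a nonzero entry and ends with $r - \tau$ zeros. Since $s(x)$ is this word shifted cyclically by $\lambda$ positions,
\begin{equation}
\label{eq:run}
s_{\lambda - (r-\tau)} = \cdots = s_{\lambda - 1} = 0
\quad \text{and} \quad s_\lambda \ne 0 .
\end{equation}

Each zero in this run determines the burst. Indeed, $\lambda$ is the first position that follows it (cyclically) and holds a nonzero entry of $s(x)$, and shifting $s(x)$ back by $\lambda$ positions and dividing by $h(x)$ returns $b(x)$. Hence, the runs of distinct bursts are disjoint.
\end{IEEEproof}

\section{List Size of Reed--Solomon Codes}
\label{sec:RS}

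Let $\alpha \in F$ have multiplicative order $n$, and let $0 \le r < n$. As in~\cite{RV}, the code $\code_\RS(n,r)$ has the parity-check matrix $(\alpha^{ij})$, where $i \in [0,r)$ and $j \in [0,n)$. It is the cyclic code with
\[
g(x) = \prod_{i=0}^{r-1} (x - \alpha^i)
\quad \text{and} \quad
h(x) = \prod_{i=r}^{n-1} (x - \alpha^i) .
\]
We can now prove the main result, which is Theorem~IV.1 of~\cite{RV}.

\begin{theorem}
\label{thm:RS}
If the positive integers $\ell$ and $\tau$ satisfy $r \ge \tau + \lceil \tau/\ell \rceil$, then $\code_\RS(n,r)$ detects $\tau$-bursts and has an $(\ell,\tau)$-burst list decoder.
\end{theorem}

\begin{IEEEproof}
We have $\tau < r$, so by Lemma~\ref{lem:runs} the only $\tau$-burst in the code itself is the zero word. Consider any other coset, with syndrome $s(x) \ne 0$, and let $L$ be the number of $\tau$-bursts in it.

Being a multiple of $h(x)$, the syndrome vanishes at $\alpha^r, \ldots, \alpha^{n-1}$. Its weight $w$ thus exceeds $n - r$ (this is the BCH bound: otherwise, the equations $s(\alpha^{r+i}) = 0$, $i \in [0,w)$, would form a nonsingular homogeneous Vandermonde system in the $w$ nonzero values $s_j \alpha^{rj}$). So $s(x)$ has at most $r - 1$ zero entries, and Lemma~\ref{lem:runs} gives
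\begin{equation}
\label{eq:count}
L (r - \tau) \le r - 1 .
\end{equation}
The hypothesis gives $\ell (r - \tau) \ge \tau$, that is, $(\ell+1)(r - \tau) \ge r$. Hence, $L \le \ell$.
\end{IEEEproof}

\begin{example}
Take $F = \GF(7)$, $\alpha = 3$, $n = 6$, $r = 3$, and $\tau = \ell = 2$, so that $h(x) = 6 + 4x + 6x^2 + x^3$. The bursts $(1\,2\,0\,0\,0\,0)$ and $(0\,0\,0\,1\,2\,0)$ both have the syndrome $(6\,2\,0\,6\,2\,0)$. The first accounts for the zero at position $5$, and the second for the zero at position $2$. A third burst in any coset would require a third zero, and a nonzero syndrome has at most two.
\end{example}

\begin{remark}
\label{rem:Wu}
Inverting the discrete Fourier transform, we get $s_j = \sigma(\alpha^{-j})$, where
\[
\sigma(z) = \frac{1}{n} \sum_{i=0}^{r-1} h(\alpha^i) \, y(\alpha^i) \, z^i .
\]
A polynomial of this kind, linear in the usual syndrome values $y(\alpha^i)$, is the basis of Wu's decoder~\cite{Wu}. In its terms, (\ref{eq:count}) is the degree bound on the number of roots. Working with $s(x)$ makes the runs visible without any computation of coefficients or roots.
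\end{remark}

\begin{remark}
Two extensions need no further argument. First, the proof of Lemma~\ref{lem:runs} uses only that the burst is congruent to $x^\lambda b(x)$ modulo $x^n - 1$, so Theorem~\ref{thm:RS} also covers bursts that wrap around the end of the word. Second, in any cyclic code the syndromes are the dual codewords read backwards. If the dual code has minimum distance $d^\perp$ and $\tau < r$, then no coset contains more than $(n - d^\perp)/(r - \tau)$ $\tau$-bursts. In particular, Theorem~\ref{thm:RS} holds for every cyclic MDS code.
\end{remark}

\begin{remark}
The count also applies to the interleaved codes of~\cite{KR}. Interleaving $t$ copies of $\code_\RS(n,r)$ gives the cyclic code of length $tn$ with check polynomial $h(x^t)$, and its syndromes are interleavings of $t$ Reed--Solomon syndromes. By Lemma~\ref{lem:runs}, $L$ nonzero $t\tau$-bursts in a coset yield $L$ disjoint runs of $t(r - \tau)$ zeros. Each run contains $r - \tau$ entries of each of the $t$ components, and some component is nonzero, so (\ref{eq:count}) holds again. Under~(\ref{eq:bound}), the interleaved code thus has an $(\ell,t\tau)$-burst list decoder.
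\end{remark}

\appendices

\section{Exact List Size}

We show here that (\ref{eq:count}) is tight whenever the code is long enough to hold the bursts. Bursts do not wrap around in this appendix.

\begin{proposition}
Let $0 < \tau < r < n$ and $\mu = r - \tau$. The largest number of $\tau$-bursts in a coset of $\code_\RS(n,r)$ is
\[
L^* = \min \left\{ \left\lfloor \frac{r-1}{\mu} \right\rfloor , \;
1 + \left\lfloor \frac{n - \tau}{\mu + 1} \right\rfloor \right\} .
\]
\end{proposition}

\begin{IEEEproof}
The first term is an upper bound by~(\ref{eq:count}), whose derivation used only $0 < \tau < r$. For the second term, place each burst of a coset in a window $[\lambda, \lambda + \tau)$ with $0 \le \lambda \le n - \tau$. Two distinct bursts differ by a nonzero codeword, which has weight greater than $r = \tau + \mu$ by the BCH bound. Their windows therefore start at least $\mu + 1$ positions apart.

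To attain $L^*$, we may assume that $L^* \ge 2$. Then $2\mu \le r - 1$, so $\mu + 1 \le \tau$ and $L^*(\mu+1) \le n$. For $i \in [0,L^*)$, let $\lambda_i = i(\mu+1)$; note that $\lambda_i \le n - \tau$. Let $Z$ be the union of the runs $[\lambda_i - \mu, \lambda_i)$, taken modulo $n$. It has $L^* \mu \le r - 1$ elements and contains no $\lambda_i$.

The syndromes form a space of dimension $r$ in which no nonzero word has $r$ zeros, so any $r$ entries of a syndrome can be prescribed freely. Hence, in the space $W$ of syndromes that vanish on $Z$, each equation $s_{\lambda_i} = 0$ defines a hyperplane. Since $L^* < n < q$, these hyperplanes do not cover $W$, and some syndrome $s(x)$ satisfies~(\ref{eq:run}) at every $\lambda_i$.

Shifting $s(x)$ back by $\lambda_i$ positions gives a multiple of $h(x)$ with a nonzero constant term and degree less than $n - \mu$. It equals $h(x) b_i(x)$, where $b_i(0) \ne 0$ and $\deg b_i < \tau$. The words $x^{\lambda_i} b_i(x)$ are then $L^*$ distinct $\tau$-bursts with syndrome $s(x)$, and so they lie in one coset.
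\end{IEEEproof}

\end{document}
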